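# A counting proof of the logarithmic lower bounds for universal and private Steiner tree and TSP

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bhalgat, Chakrabarty and Khanna proved optimal $\Omega(\log n)$ lower bounds for universal Steiner tree and universal TSP, in a strong form that also applies to differentially private algorithms. Their proofs use Ramanujan graphs and tail bounds for random walks on expanders. We derive both theorems from one short count of walks, which holds in every digraph of bounded degree. The proofs use no eigenvalues and no outside results. They also extend the TSP theorem from small privacy parameters to every constant privacy parameter.

## 1. Introduction

Let $(V,c)$ be an $n$-point metric space with a root $r$. For a set $X\subseteq V$ of terminals, let $\mathrm{opt}_{ST}(X)$ and $\mathrm{opt}_{TSP}(X)$ be the lengths of a shortest Steiner tree and a shortest tour for $X\cup\{r\}$.

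A *path system* $P$ specifies, for each $v\in V$, a path $p_v$ from $v$ to $r$ in the complete graph on $V$. Its cost on $X$, written $c(P[X])$, is the total length of the edges of $\bigcup_{v\in X}p_v$, each counted once. Rooted spanning trees are a special case. For an ordering $\sigma$ of $V$, let $c(\sigma_X)$ be the length of the tour that starts at $r$, visits $X$ in the order $\sigma$, and returns to $r$.

A *universal* algorithm chooses a distribution $\mathcal D$ over path systems, or over orderings, without seeing $X$. An *$\varepsilon$-differentially private* algorithm chooses a distribution $\mathcal D_X$ that may depend on $X$, but adding or removing one terminal may change the probability of any event by a factor of at most $e^\varepsilon$. In both cases the approximation ratio is the maximum over $X$ of the expected cost divided by the optimum.

### Previous results

Jia et al. [9] began the systematic study of universal approximation. Random tree embeddings [4] give ratio $O(\log n)$ for both problems. As observed in [9], the online lower bound of Imase and Waxman [8] gives $\Omega(\log n)$ for universal Steiner tree, using $n^{\Omega(1)}$ terminals.

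The results we reprove are Theorems 1 and 2 of Bhalgat, Chakrabarty and Khanna [1] (we follow the arXiv version). They give metrics in which every distribution $\mathcal D$ has a terminal set $X$ of size $\Theta(\log n)$ with

$$\Pr_{\mathcal D}\big[\text{cost on }X\le\alpha\cdot\mathrm{opt}(X)\big]\le\tfrac12e^{-\varepsilon|X|}.\tag{1}$$

For path systems, $\varepsilon>0$ is any constant and $\alpha=\Omega(\log n/(1+\varepsilon))$. For orderings, $\varepsilon$ is a sufficiently small constant and $\alpha=\Omega(\log n)$. The exponentially small probability in (1) is what yields lower bounds for private algorithms.

Gorodezky, Kleinberg, Shmoys and Spencer [5] independently proved the $\Omega(\log n)$ bound for universal TSP, also using Ramanujan graphs, but without this tail bound. Erschler and Mitrofanov [3] later showed that, for deterministic orderings, a much weaker spectral hypothesis forces a ratio linear in the number of terminals. The simplest previous proof of (1) that I know of is the original one.

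### Results

Throughout, $\varepsilon\ge0$ is arbitrary, $k\ge1$ is an integer, and

$$d=\lceil 2^{30}e^{16\varepsilon}\rceil,\qquad N=n-1.$$

Constants are not optimized.

**Theorem 1 (Steiner tree).** *If $N\ge2(3d)^{4k}$, there is a rooted $n$-point metric with the following property. For every distribution $\mathcal D$ over path systems there is a set $X$ with $|X|=k+1$ and*

$$\Pr_{P\sim\mathcal D}\Big[c(P[X])\le\frac{|X|}{4}\,\mathrm{opt}_{ST}(X)\Big]\le\tfrac12e^{-\varepsilon|X|}.$$

**Theorem 2 (TSP).** *Let $L=96d^2$. If $N\ge4L^2(3d)^{3k}e^{2\varepsilon Lk}$, there is a rooted $n$-point metric with the following property. For every distribution $\mathcal D$ over orderings there is a set $X$ with $2k<|X|\le2Lk$ and*

$$\Pr_{\sigma\sim\mathcal D}\Big[c(\sigma_X)\le\frac{k}{3L}\,\mathrm{opt}_{TSP}(X)\Big]\le\tfrac12e^{-\varepsilon|X|}.$$

For large $n$, take the largest admissible $k$. In Theorem 1 this is $k=\Theta(\log n/(1+\varepsilon))$ with absolute implied constants. This recovers Theorem 1 of [1], including its dependence on $\varepsilon$. In Theorem 2 it is $k=\Theta_\varepsilon(\log n)$, which recovers Theorem 2 of [1] and extends it to every constant $\varepsilon$.

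### What is new

The Steiner tree proof in [1] takes $X$ to be a random walk in a graph of high girth. Its main task is to show that the walk rarely uses the first edges of the paths $p_v$. The proof relies on the Lubotzky–Phillips–Sarnak graphs [10] and two tail bounds for expander walks [7]. It also needs an estimate for repeated vertices, a stopped walk, and a coupling with independent coins.

We observe that this task needs no expansion. A step along the first edge of $p_v$ either leaves $v$ or enters $v$. In the first case the step is determined when the walk is read forwards. In the second it is determined when the walk is read backwards. So few walks have many such steps (Lemma 3). This count replaces all of the random walk analysis, and a greedily built graph replaces the Ramanujan graph.

For TSP, the same count replaces the expander walk bound. The graph only needs its small vertex sets to span few arcs, which one union bound provides.

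We keep four ideas from [1]: using walks as terminal sets, separating paths by girth, cutting an ordering into blocks that distant walks must share, and deducing the privacy bounds from (1). The two graph constructions are standard, in the style of Erdős and Sachs [2] and of Pinsker [11]. Lemma 3 is a counting relative of Hayes's bound [6] on the spectral radius of a graph with an orientation of small in-degree. Everything we use is proved below.

## 2. The metric and the counting lemma

Let $G$ be a digraph on $N$ vertices with all in-degrees and out-degrees at most $d$. Loops and parallel arcs are allowed. Distances, paths and cycles in $G$ ignore directions. In particular, a loop is a cycle of length 1, and two arcs joining the same pair of vertices form a cycle of length 2. A ball of radius $R$ in $G$ has at most $(2d+1)^R\le(3d)^R$ vertices.

A *$k$-walk* is a walk of $k$ steps that traverses each of its arcs from tail to head.

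**The metric of $G$.** Form an undirected graph $G^+$ by giving each arc of $G$ length 1 and joining a new root $r$ to every vertex by an edge of length $k$. Let $c$ be the shortest-path metric of $G^+$. It has $n$ points, and for $u,v$ in $G$,

$$c(v,r)=k,\qquad c(u,v)=\min\{\mathrm{dist}_G(u,v),\,2k\}.$$

**Lemma 3.** *Suppose each vertex of $G$ marks at most three of the arcs incident with it. Call a $k$-walk* guided *if at least $k/4$ of its steps use an arc marked by its tail, or at least $k/4$ of its steps use an arc marked by its head. Then the number of guided $k$-walks is at most*

$$2\cdot64^{-k}e^{-4\varepsilon k}\cdot Nd^k.$$

*Proof.* To specify a walk of the first kind, choose its first vertex, then the set of steps whose arc is marked by its tail, and then the arcs in order. There are at most 3 choices at each step in the set, and at most $d$ at each other step. So the number of such walks is at most

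$$N\cdot2^k\cdot d^k(3/d)^{k/4}=(48/d)^{k/4}Nd^k\le64^{-k}e^{-4\varepsilon k}Nd^k.$$

Walks of the second kind are counted in the same way, starting from the last vertex and going backwards. ∎

## 3. Steiner tree: proof of Theorem 1

**The graph.** Start with $N$ isolated vertices. Add arcs for as long as possible, keeping all in-degrees and out-degrees at most $d$ and creating no cycle of length at most $3k$. Call the result $G$, and use its metric.

We claim that the number of $k$-walks in $G$ is at least $Nd^k/2$. This is clear if all out-degrees equal $d$. Otherwise some vertex $w$ has in-degree less than $d$. Every vertex $u$ of out-degree less than $d$ lies within distance $3k$ of $w$, or else we could add the arc $u\to w$. Hence every vertex at distance more than $4k$ from $w$ starts exactly $d^k$ walks of $k$ steps. There are at least $N-(3d)^{4k}\ge N/2$ such vertices, which proves the claim.

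**The marks.** Fix a path system $P$. Replace each metric edge by a fixed shortest path in $G^+$, and then erase loops from each $p_v$. This does not increase $c(P[X])$ for any $X$, so we may assume that every $p_v$ is a simple path in $G^+$. Let each vertex $v$ of $G$ mark the first edge of $p_v$, if that edge lies in $G$.

**Every unguided walk is expensive.** Let $W$ be an unguided $k$-walk with vertex set $X$. Since $G$ has no short cycles, $W$ is a path and $|X|=k+1$. Adding one root edge to $W$ shows that $\mathrm{opt}_{ST}(X)\le2k$.

Call $v\in X$ *free* if it marks no arc of $W$. Since $W$ is unguided, fewer than $k/4+k/4$ vertices of $X$ are not free. So more than $|X|/2$ are free.

Let $s_v$ consist of the first $k$ edges of $p_v$, or all of $p_v$ if it has fewer. Then $s_v$ has length at least $k$, because it has $k$ edges or contains a root edge.

Take distinct free vertices $u$ and $v$. Follow $s_u-r$ backwards to $u$, then the part of $W$ between $u$ and $v$, and then $s_v-r$. This route has at most $3k$ edges, all in $G$. It never uses the same edge twice in a row, because its three pieces are paths and $u$ and $v$ are free. If it repeated a vertex, it would therefore contain a cycle of length at most $3k$. So $s_u$ and $s_v$ share no vertex other than $r$, and hence no edge. Summing over the free vertices gives

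$$c(P[X])>\frac{|X|}{2}\,k\ge\frac{|X|}{4}\,\mathrm{opt}_{ST}(X).\tag{2}$$

**Averaging.** Choose $W$ uniformly among all $k$-walks, of which there are at least $Nd^k/2$. For each fixed $P$, Lemma 3 shows that (2) fails with probability at most

$$4\cdot64^{-k}e^{-4\varepsilon k}\le\tfrac12e^{-\varepsilon(k+1)}.$$

The same bound holds when $P$ is drawn from $\mathcal D$ independently of $W$. It therefore holds, over $P\sim\mathcal D$, for some fixed $W$. ∎

## 4. TSP: proof of Theorem 2

**The graph.** Take $d$ independent uniformly random permutations $\pi_1,\dots,\pi_d$ of $N$ vertices, with an arc $v\to\pi_i(v)$ for each $v$ and $i$. All in-degrees and out-degrees equal $d$, so the number of $k$-walks is $Nd^k$. Call a vertex set *small* if it is nonempty and has at most $N/(12d^2)$ elements.

Fix a set $S$ of size $s$. Any given $2s$ of the $ds$ arcs with tail in $S$ all have their heads in $S$ with probability at most $(s/N)^{2s}$. Using $\binom ab\le(ea/b)^b$, the probability that some small set $S$ spans at least $2|S|$ arcs is at most

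$$\sum_{1\le s\le N/(12d^2)}\binom Ns\binom{ds}{2s}\Big(\frac sN\Big)^{2s}
\le\sum_{1\le s\le N/(12d^2)}\Big(\frac{e^3d^2s}{4N}\Big)^s
\le\sum_{s\ge1}\Big(\frac{e^3}{48}\Big)^s<1.$$

Fix an outcome $G$ in which every small set $S$ spans fewer than $2|S|$ arcs, and use its metric.

**The marks.** Let $B$ be a small set. Every nonempty $S\subseteq B$ has a vertex incident with at most three of the arcs spanned by $S$. Starting with $S=B$, let such a vertex mark those arcs, remove it from $S$, and repeat. In the end every arc spanned by $B$ is marked by its tail or its head, so every $k$-walk inside $B$ is guided. By Lemma 3, a uniformly random $k$-walk $W$ satisfies

$$\Pr[W\text{ stays inside }B]\le2\cdot64^{-k}e^{-4\varepsilon k}.\tag{3}$$

**The terminals.** Let $X$ be the set of vertices visited by $L$ independent uniformly random $k$-walks $W_1,\dots,W_L$. Then $|X|\le L(k+1)\le2Lk$. Visiting each walk on a separate round trip from $r$ shows that $\mathrm{opt}_{TSP}(X)\le3kL$.

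Fix an ordering $\sigma$. Cut the vertices of $G$ into $k$ blocks, consecutive in $\sigma$, each of size at most $2N/k$. Call a walk *narrow* if it meets at most $4k/L$ blocks. Call the tuple $(W_1,\dots,W_L)$ *good for $\sigma$* if

- (a) fewer than $L/2$ of the walks are narrow, and
- (b) their starting vertices are pairwise more than $3k$ apart in $G$.

A narrow walk stays inside a union of blocks of total size at most $8N/L=N/(12d^2)$. There are at most $2^k$ unions of blocks. By (3), each walk is narrow with probability at most $2\cdot32^{-k}e^{-4\varepsilon k}\le e^{-4\varepsilon k}/16$. By independence, (a) fails with probability at most

$$2^L\big(e^{-4\varepsilon k}/16\big)^{L/2}\le\tfrac14e^{-2\varepsilon Lk}.$$

The starting vertices are independent and uniform, so (b) fails with probability at most

$$L^2(3d)^{3k}/N\le\tfrac14e^{-2\varepsilon Lk}.$$

**Every good tuple is expensive.** By (b), vertices of different walks are at $c$-distance more than $k$. In particular, the walks are disjoint. Label each terminal by the pair (its block, its walk). By (a), more than $(L/2)(4k/L)=2k$ distinct labels occur, so $|X|>2k$.

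As we read $X$ in the order $\sigma$, the label changes at least $2k$ times, while the block changes at most $k-1$ times. So the tour jumps between different walks more than $k$ times, and

$$c(\sigma_X)>k^2\ge\frac{k}{3L}\,\mathrm{opt}_{TSP}(X).\tag{4}$$

**Averaging.** For each $\sigma$, the random tuple fails to be good with probability at most $\frac12e^{-2\varepsilon Lk}$. Hence some fixed tuple fails to be good for $\sigma\sim\mathcal D$ with probability at most

$$\tfrac12e^{-2\varepsilon Lk}\le\tfrac12e^{-\varepsilon|X|}.$$

This tuple is good for at least one $\sigma$, so $|X|>2k$. Together with (4), this proves the theorem. ∎

## 5. The approximation lower bounds

The corollaries in [1] follow as they do there.

**Corollary 4.** *Fix $\varepsilon\ge0$. On worst-case $n$-point metrics, every $\varepsilon$-differentially private algorithm has ratio $\Omega(\log n/(1+\varepsilon))$ for Steiner tree, even if it may output path systems, and ratio $\Omega_\varepsilon(\log n)$ for TSP. For both problems, no universal algorithm has ratio $o(\log n)$ or $o(|X|)$.*

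*Proof.* Apply Theorem 1 or Theorem 2, with the largest admissible $k$, to the distribution $\mathcal D_\varnothing$. This gives a set $X$ satisfying (1), with $\alpha=|X|/4$ or $\alpha=k/(3L)$ respectively.

Add the elements of $X$ one at a time. By privacy, the event in (1) has probability at most $e^{\varepsilon|X|}\cdot\frac12e^{-\varepsilon|X|}=\frac12$ under $\mathcal D_X$. So the expected cost on $X$ is at least $(\alpha/2)\,\mathrm{opt}(X)$.

Universal algorithms are the case $\varepsilon=0$, where $\alpha$ and $|X|$ are both $\Theta(\log n)$. ∎
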